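\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\operatorname{wt}}

\title[Local law of the standard right factor]{The local law of the standard right factor of a random Lyndon word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15, 60C05, 60F05, 68Q25}
\keywords{Lyndon word, standard right factor, local limit theorem, total variation, Markov source}

\begin{document}

\begin{abstract}
Let $R_n$ be the length of the standard right factor of a random Lyndon word with $n$ letters, drawn according to an arbitrary law on a finite or infinite alphabet, and let $p$ be the probability of the smallest letter. It is known that $R_n/n$ converges in distribution to $p\,\delta_1+(1-p)\mathbf 1_{[0,1)}(x)dx$. We prove a local limit theorem that covers every value of $R_n$, with an error term of optimal order. Away from its two ends, the law of $R_n$ is flat up to exponentially small terms, and the ends have explicit profiles. The total variation distance to the discretized limit law is asymptotic to $2(1-p)\log_{1/p}(n)/n$, and the mean is obtained up to $o(1)$. The limit law, the flatness and the order of the rate extend to all finite irreducible aperiodic Markov sources.
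\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\cA=\{a_1<a_2<\cdots\}$ be a finite or infinite alphabet with at least two letters, and compare words lexicographically. A nonempty word is a \emph{Lyndon word} when all its proper nonempty suffixes are larger than it. We write $\cL$ for the set of Lyndon words and $\cL_n$ for those of length $n$. If $w\in\cL_n$ and $n\ge2$, the smallest proper nonempty suffix $v$ of $w$ is its \emph{standard right factor}, and $w=uv$ is its \emph{standard factorization}. Both $u$ and $v$ are Lyndon words. Repeating the operation produces the bracketings that form the Lyndon basis of the free Lie algebra \cite{CFL,Lothaire}. The height of the resulting tree was studied by Mercier and Chassaing \cite{MC}.

Give the letter $a_i$ a probability $p_i>0$, and put $a=a_1$, $p=p_1$. The weight $\wt(w)$ of a word is the product of the probabilities of its letters, and the weight of a set of words is the sum of their weights. Let $\P_n$ be the probability on $\cL_n$ proportional to $\wt$, and let $R_n$ be the length of the standard right factor.

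For two equiprobable letters, Bassino, Cl\'ement and Nicaud \cite{BCN} showed that $\E(R_n)\sim3n/4$. Marchand and Zohoorian Azad \cite{MZ} found the limit law of $R_n/n$ for $q$ equiprobable letters. Chassaing and Zohoorian Azad \cite{CZ} then proved, for every law $(p_i)$, that $R_n/n$ converges in distribution to
\[
\mu(dx)=p\,\delta_1(dx)+(1-p)\mathbf 1_{[0,1)}(x)\,dx .
\]
This is the strongest result known to us. The proofs in \cite{MZ,CZ} shuffle blocks of letters. They rest on a Wasserstein bound of order $(\log n/n)^{1/2}$, which does not reach the individual probabilities $\P_n(R_n=k)$. Our purpose is to estimate all of these probabilities.

Let $X$ be an infinite word with independent letters of law $(p_i)$, and put $y(t)=\P(X<t)$ for a finite word $t$. Let $\cT$ be the set of nonempty words that neither begin nor end with $a$. Define a measure on $(0,\infty)$ by
\[
\nu=\sum_{t\in\cT}p^{-|t|}\wt(t)\,\delta_{(1-p)p^{-|t|}y(t)},
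\]
and set, for $x>0$,
\[
\Phi(x)=x^2\int\xi e^{-x\xi}\,\nu(d\xi),\qquad
\Psi(x)=\frac{x}{1-p}\int\bigl(e^{-x\xi}-e^{-x\xi/p}\bigr)\,\nu(d\xi).
\]
These two functions are positive and continuous, tend to $1$ at $0$ and decay exponentially at infinity. For two equiprobable letters they are
\[
\Phi(x)=\frac{x^2\cosh(x/2)}{4\sinh^2(x/2)},\qquad
\Psi(x)=\frac{x}{\sinh(x/2)}-\frac{x}{\sinh x}.
\]

\begin{theorem}\label{main}
There is $\theta\in(0,1)$ such that $\P_n(R_n=n-1)=\frac{pn}{n-1}+O(\theta^n)$ and such that the following hold uniformly for $1\le k\le n-2$.
\begin{enumerate}
\item[(i)] \emph{(Local limit law)}
\[
\P_n(R_n=k)=\frac{1-p}{n}\,\Phi(np^k)\,\Psi(np^{n-k})+O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
\item[(ii)] \emph{(Flatness)} With $c_n=\P_n(R_n=\lfloor n/2\rfloor)$,
\[
\P_n(R_n=k)=c_n+O\bigl(\theta^{\min(k,n-k)}\bigr),\qquad
c_n=\frac{1-p}{n}\Bigl(1+\frac{2\log_{1/p}n+O(1)}{n}\Bigr).
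\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal U_m$ be the uniform law on $\{1,\dots,m\}$. The total variation distance between the law of $R_n$ and $p\,\delta_{n-1}+(1-p)\,\mathcal U_{n-2}$ is
\[
\frac{2(1-p)\log_{1/p}n}{n}+O\Bigl(\frac1n\Bigr).
\]
Moreover, there is a continuous function $\Omega$ with period $1$ and mean $0$ such that
\[
\E(R_n)=\frac{1+p}{2}\,n-\frac{1-p}{2\log(1/p)}+\Omega(\log_{1/p}n)+O\Bigl(\frac{\log^2n}{n}\Bigr).
\]
For $q$ equiprobable letters, $\Omega$ is not constant.
\end{corollary}

\noindent\textbf{Remark.} The value of $c_n$ shows that the order of the error in (i) cannot be improved. Formula (i) gives an asymptotic equivalent whenever $np^{\min(k,n-k)}$ stays bounded. Theorem \ref{tails} gives one when this quantity tends to infinity, so the whole range of $k$ is covered. We have not tried to optimize $\theta$.

\medskip
Section \ref{exact} gives exact formulas for the weight of the Lyndon words whose factors have given lengths. They involve a polynomial $Q_v$ attached to each Lyndon word $v$. For equiprobable letters, the rational generating function of the words with a fixed right factor is due to \cite{BCN}. In Section \ref{root} we locate the smallest zero $\rho_v$ of $Q_v$ when $v$ begins with a long run of $a$.

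The main step is in Section \ref{flat}. The same number $\lambda_v=1/\rho_v$ governs two different counts:
\begin{itemize}
\item the left factors of length $j$ that may precede $v$ have weight close to $h(v)\lambda_v^j$, for some $h(v)$ independent of $j$;
\item the Lyndon words of length $k$ that exceed $v$ have weight close to $\lambda_v^k/k$.
\end{itemize}
Summing over $v$ thus amounts to integrating $h\lambda^j$ against $\lambda^{k-1}d\lambda$, and the result depends on $j+k$ only. Section \ref{edges} treats factors of logarithmic length, Section \ref{local} proves Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{short} deals with very short factors. In Section \ref{markov} we drop the independence of the letters and treat Markov sources.

Throughout, $c>0$ and $\theta\in(0,1)$ are constants that may change from line to line. They and the implied constants depend only on the source of letters.

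\section{Lyndon words with a given right factor}\label{exact}

We use two classical facts \cite[Section 5.1]{Lothaire}.
\begin{itemize}
\item[(L1)] Every word is in a unique way a nonincreasing product of Lyndon words. The last factor is its smallest nonempty suffix.
\item[(L2)] Let $u,v\in\cL$. If $u$ is a letter, $(u,v)$ is a standard factorization if and only if $u<v$. If $|u|\ge2$ and $u''$ is the standard right factor of $u$, the condition is $u<v\le u''$.
\end{itemize}

Put $\beta=\max_ip_i<1$ and $\Lambda_n=\wt(\cL_n)$. A primitive word of length $e$ has $e$ distinct rotations, exactly one of which is a Lyndon word. Hence $e\Lambda_e\le1$, and the nonprimitive words of length $n$ have weight
\begin{equation}\label{nonprim}
\sum_{e\mid n,\ e<n}e\sum_{\ell\in\cL_e}\wt(\ell)^{n/e}\le\sum_{e\le n/2}\beta^{n-e}=O(\beta^{n/2}).
\end{equation}
So $n\Lambda_n=1+O(\beta^{n/2})$. Let $W(j,k)$ be the weight of the Lyndon words whose left and right standard factors have lengths $j$ and $k$. Then
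\begin{equation}\label{PW}
\P_n(R_n=k)=n\,W(n-k,k)\bigl(1+O(\beta^{n/2})\bigr).
\end{equation}

\begin{defi}
Let $v=v_1\cdots v_k\in\cL$. We denote by $\cS_v$ the set of words, including the empty word, all of whose nonempty suffixes are $\ge v$. We denote by $s_j(v)$ the weight of its words of length $j$. We also set
\begin{gather*}
\cC_v=\{v\}\cup\{v_1\cdots v_{i-1}b:\ 1\le i\le k,\ b\in\cA,\ b>v_i\},\qquad
Q_v(z)=1-\sum_{x\in\cC_v}\wt(x)z^{|x|},\\
f_j(v)=s_{j-1}(v)-s_j(v),\qquad G_i(v)=\wt\{\ell\in\cL_i:\ \ell\ge v\}.
\end{gather*}
\end{defi}

The function $v\mapsto s_j(v)$ is nonincreasing, with values in $[0,1]$.

\begin{lemma}[Exact formulas]\label{formulas}
For $v\in\cL$ we have $\cS_v=\cC_v^*$, $Q_v(1)=y(v)$ and
\begin{equation}\label{product}
\sum_{j\ge0}s_j(v)z^j=\frac1{Q_v(z)}=\prod_{\ell\in\cL,\ \ell\ge v}\frac1{1-\wt(\ell)z^{|\ell|}}.
\end{equation}
Moreover,
\begin{align}
W(j,k)&=\sum_{v\in\cL_k}\wt(v)f_j(v)&&(j,k\ge1),\label{right}\\
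W(j,k)&=\sum_{u\in\cL_j}\wt(u)\bigl(G_k(u)-G_k(u'')\bigr)&&(2\le j<k).\label{left}
\end{align}
\end{lemma}

\begin{proof}
The set $\cC_v$ is a prefix code, and a word is $\ge v$ exactly when it has a prefix in $\cC_v$. This gives $Q_v(1)=y(v)$ and, by induction on the length, $\cS_v\subset\cC_v^*$.

For the other inclusion, it suffices to show that every nonempty suffix of a word of $\cC_v$ is $\ge v$. This is clear for the suffixes of $v$. If $b>v_i$ and $h\le i$, then
\[
v_h\cdots v_{i-1}b>v_h\cdots v_i\ge v_1\cdots v_{i-h+1},
\]
and these three words have the same length, so the first is $\ge v$. The first equality in \eqref{product} follows. By (L1), $\cS_v$ is also the set of words whose Lyndon factors are all $\ge v$, which gives the second.

By (L1) again, $v$ is the smallest nonempty suffix of $xv$ if and only if $x\in\cS_v$. So, for $u$ nonempty, $v$ is the smallest proper suffix of $uv$ if and only if $u\in\cA\cS_v$. In that case the smallest suffix of $uv$ is $uv$ or $v$, so $uv$ is a Lyndon word if and only if $u\notin\cS_v$. The nonempty words of $\cS_v$ belong to $\cA\cS_v$. Hence the admissible $u$ of length $j$ have weight $f_j(v)$, which proves \eqref{right}.

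Finally, \eqref{left} follows from (L2), since a word of length $k$ equals neither $u$ nor $u''$.
\end{proof}

For equiprobable letters, \eqref{product} is a form of the classical formula for the zeta function of a $\beta$-transformation; see \cite{FLP}.

\section{Long initial runs and the dominant root}\label{root}

Every Lyndon word $v\ne a$ is uniquely of the form $a^mt$ with $m=m(v)\ge0$ and $t\in\cT$. We have
\[
p^{m+1}\le y(v)=p^my(t)<p^m .
\]
Put $\xi(v)=(1-p)y(v)$, and fix $r$ with $1<r<\beta^{-1/2}$. For an integer $M\ge1$, the set
\[
\cL^\circ=\{v\in\cL\setminus\{a\}:\ m(v)\ge M\}
\]
is an interval of the ordered set $\cL$.

\begin{lemma}[Dominant root]\label{dominant}
If $M$ is large enough, then for each $v\in\cL^\circ$ the polynomial $Q_v$ has exactly one zero $\rho_v$ in the disc $|z|\le r$. This zero is simple, lies in $(1,r)$ and is a nondecreasing function of $v$. Put $h(v)=(\rho_v-1)/(\rho_v|Q_v'(\rho_v)|)$ and $m=m(v)$. Uniformly for $v\in\cL^\circ$ and $j,k\ge1$,
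\begin{gather}
f_j(v)=h(v)\rho_v^{-j}+O(r^{-j}),\qquad kG_k(v)=\rho_v^{-k}+O(r^{-k}),\label{coeff}\\
\log\rho_v=\xi(v)\bigl(1+O(mp^m)\bigr),\qquad h(v)=(1-p)\xi(v)\bigl(1+O(mp^m)\bigr).\label{escape}
\end{gather}
\end{lemma}

\begin{proof}
The words of $\cC_v$ of length at most $m$ are the $a^{i-1}b$ with $1\le i\le m$ and $b\ne a$. Those of length $m+i$ all begin with $v_1\cdots v_{m+i-1}$, so their total weight is at most $p^m\beta^{i-1}$. Therefore
\[
Q_v(z)=\frac{1-z}{1-pz}+(pz)^mH_v(z),
\]
where the $i$th coefficient of $H_v$ is $O(\beta^i)$ uniformly in $v$. In particular $H_v$ and $H_v'$ are uniformly bounded on $|z|\le r$.

Since $pr<1$, for large $m$ the function $|Q_v|$ is bounded below on $|z|=r$, and Rouch\'e's theorem gives a unique zero $\rho_v$ in the disc, which is simple. It lies in $(1,r)$ because $Q_v(1)>0>Q_v(r)$. It is the radius of convergence of $\sum_js_j(v)z^j$, so it is nondecreasing in $v$.

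The equation $Q_v(\rho_v)=0$ gives $\rho_v-1=O((pr)^m)$, and hence $\rho_v^m=O(1)$. Thus
\[
Q_v'(z)=-\frac1{1-p}+O(\rho_v-1+mp^m)\qquad(1\le z\le\rho_v).
\]
Since $Q_v(1)-Q_v(\rho_v)=y(v)$, we get first $\rho_v-1=O(p^m)$ and then \eqref{escape}.

We have $\sum_{j\ge1}f_j(v)z^j=1-(1-z)/Q_v(z)$. Move the contour in Cauchy's formula to $|z|=r$. The residue at $\rho_v$ gives the first estimate in \eqref{coeff}. In the same way, the $k$th coefficient of $-zQ_v'/Q_v$ is $\rho_v^{-k}+O(r^{-k})$. By \eqref{product}, this coefficient is also
\begin{equation}\label{logder}
kG_k(v)+\sum_{e\mid k,\ e<k}e\sum_{\ell\in\cL_e,\ \ell\ge v}\wt(\ell)^{k/e}.
\end{equation}
The double sum is $O(r^{-k})$ by \eqref{nonprim}.
\end{proof}

The leading term of $\log\rho_v$ is an instance of the known formula for the escape rate through a small hole at a fixed point \cite{KL}.

We now fix $M$ so large that the relative errors in \eqref{escape} are small. Precisely, we require that for $v,v'\in\cL^\circ$,
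\begin{gather}
\tfrac12\xi(v)\le\log\rho_v\le2\xi(v),\notag\\
y(v')\ge(1+p_2/p)\,y(v)\ \Longrightarrow\ \log\rho_{v'}-\log\rho_v\ge c\,\xi(v').\label{gap}
\end{gather}

\begin{lemma}[Short initial runs]\label{negligible}
Consider the words of $\cL_n$ whose standard factorization $(u,v)$ satisfies $m(v)\le M$, or satisfies $u\ne a$ and $m(u)\le M$. Their total weight is $O(\theta^n)$.
\end{lemma}

\begin{proof}
A proper suffix beginning with $a^{M+1}$ would be smaller than $v$ in the first case, and smaller than $uv$ in the second. So the last $n-1$ letters contain no factor $a^{M+1}$. This has probability at most $(1-p^{M+1})^{\lfloor(n-1)/(M+1)\rfloor}$.
\end{proof}

\section{Moving a letter from one factor to the other}\label{flat}

Put $\lambda_v=1/\rho_v$ for $v\in\cL^\circ$. This is a nonincreasing function of $v$ with values in $(1/r,1)$. For $J\subset\cL^\circ$, put $\mu_k(J)=\wt(J\cap\cL_k)$.

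\begin{lemma}[Weights of intervals]\label{intervals}
Uniformly over $k\ge1$ and over the intervals $J$ of $\cL^\circ$,
\[
\int_J\lambda_v\,\mu_k(dv)=\mu_{k+1}(J)+O(r^{-k}).
\]
\end{lemma}

\begin{proof}
Let $J$ be nonempty, and let $\lambda_-$ and $\lambda_+$ be the infimum and the supremum of $\lambda_v$ on $J$. Then
\begin{equation}\label{mass}
\mu_k(J)=\frac{\lambda_+^k-\lambda_-^k}{k}+O(r^{-k}).
\end{equation}
Indeed, for $J=[v,v']$ the left side is $G_k(v)-G_k(v')+O(\beta^k)$, and \eqref{coeff} applies. Any other interval is an increasing union of such intervals, and the error is uniform.

Next, the values $\lambda_v$, $v\in\cL^\circ$, are dense in their convex hull. Otherwise $\cL^\circ$ splits into two intervals $J_1,J_2$ with
\[
\tau_1=\inf_{J_1}\lambda_v>\sup_{J_2}\lambda_v=\tau_2 .
\]
Applying \eqref{mass} to $J_1$, $J_2$ and $\cL^\circ$ then gives $(\tau_1^k-\tau_2^k)/k=O(r^{-k})$ for all $k$. This is impossible, because $\tau_1>1/r$.

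Consequently, for $\lambda_-<\tau<\lambda_+$, the infimum and supremum of $\lambda_v$ on the interval $J_\tau=\{v\in J:\lambda_v>\tau\}$ are $\tau$ and $\lambda_+$. By \eqref{mass},
\begin{align*}
\int_J\lambda_v\,\mu_k(dv)&=\lambda_-\mu_k(J)+\int_{\lambda_-}^{\lambda_+}\mu_k(J_\tau)\,d\tau\\
&=\lambda_-\frac{\lambda_+^k-\lambda_-^k}{k}+\int_{\lambda_-}^{\lambda_+}\frac{\lambda_+^k-\tau^k}{k}\,d\tau+O(r^{-k})\\
&=\frac{\lambda_+^{k+1}-\lambda_-^{k+1}}{k+1}+O(r^{-k}).
\end{align*}
One more application of \eqref{mass} ends the proof.
\end{proof}

\begin{theorem}[Flatness]\label{flatness}
Uniformly for $1\le k\le n-1$,
\[
W(n-k,k)=W(\lceil n/2\rceil,\lfloor n/2\rfloor)+O\bigl(\theta^{\min(k,n-k)}\bigr).
\]
\end{theorem}

\begin{proof}
Let $j\ge2$ and $k\ge1$, and let $\sigma_k$ be the signed measure $\lambda_v\mu_k(dv)-\mu_{k+1}(dv)$ on $\cL^\circ$. By \eqref{coeff}, $f_j(v)=\lambda_vf_{j-1}(v)+O(r^{-j})$ on $\cL^\circ$. With \eqref{right} and Lemma \ref{negligible}, this gives
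\[
W(j,k)-W(j-1,k+1)=\int f_{j-1}\,d\sigma_k+O(\theta^j).
\]
If $g:\cL^\circ\to[0,1]$ is monotone, its level sets $\{g>\tau\}$ are intervals. Lemma \ref{intervals} therefore yields
\[
\int g\,d\sigma_k=\int_0^1\sigma_k\{g>\tau\}\,d\tau=O(r^{-k}).
\]
The function $f_{j-1}$ is the difference of two such functions. Hence
\[
W(j,k)-W(j-1,k+1)=O(\theta^j+\theta^k).
\]
We sum these differences from $k$ to $\lfloor n/2\rfloor$, keeping $j+k=n$ fixed.
\end{proof}

\section{Factors of logarithmic length}\label{edges}

Put $\delta=\log\beta/\log p\in(0,1]$.

\begin{lemma}[The two profiles]\label{profiles}
For $\xi>0$ we have $\nu([0,\xi])=\xi+O(\xi^{1-\delta})$. The functions $\Phi$ and $\Psi$ are continuous. Both are $1+O(x^\delta)$ for $x\le1$ and $O(e^{-cx})$ for $x\ge1$.
\end{lemma}

\begin{proof}
The words of $\cT$ of length $L$ give the atoms of $\nu$ in
\[
I_L=\bigl[(1-p)p^{1-L},(1-p)p^{-L}\bigr).
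\]
Thus $\nu$ vanishes on $[0,1-p)$. Also $\nu(I_1)=(1-p)/p$, which is the right endpoint of $I_1$.

For $L\ge2$, write these words as $t'b$, where $b\ne a$ and $t'$ has length $L-1$ and does not begin with $a$. The intervals $[y(t'),y(t')+\wt(t'))$ partition $[p,1)$ and have length at most $\beta^{L-1}$. Each one contains the corresponding points $y(t'b)$, whose total weight is $1-p$ times its length. Therefore
\[
\wt\{t\in\cT:\ |t|=L,\ y(t)\le y\}=(1-p)(y-p)+O(\beta^L)\qquad(p\le y\le1),
\]
with no error when $y=1$. After rescaling, $\nu(I_L)$ equals the length of $I_L$, and $\nu([0,\xi])-\xi=O((\beta/p)^L)=O(\xi^{1-\delta})$ for $\xi\in I_L$. This proves the first claim, and continuity follows by dominated convergence.

If $\nu$ is replaced by Lebesgue measure, both $\Phi$ and $\Psi$ become equal to $1$. An integration by parts bounds the difference by a constant times
\[
x^2\int_0^\infty\xi^{1-\delta}(1+x\xi)e^{-x\xi}\,d\xi=O(x^\delta).
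\]
The exponential decay holds because $\nu$ vanishes near $0$.
\end{proof}

We shall use the elementary fact that, for fixed $\alpha,c>0$ and uniformly in $n$ and $x\ge0$,
\begin{equation}\label{geom}
\sum_{m\in\Z:\ np^m\ge x}(np^m)^\alpha e^{-cnp^m}=O(e^{-cx/2}).
\end{equation}

\begin{lemma}[The two edges]\label{edge}
Fix $C>0$. Uniformly for $1\le k\le C\log n$,
\[
n^2W(n-k,k)=(1-p)\Phi(np^k)+O(k/n),
\]
and, if $k\ge2$,
\[
n^2W(k,n-k)=(1-p)\Psi(np^k)+O(k/n).
\]
\end{lemma}

\begin{proof}
For $t\in\cT$ put $m=k-|t|\in\Z$, $w_t=p^m\wt(t)$ and $\xi_t=(1-p)p^my(t)$. Then $\xi_t$ is of order $p^m$. For a given $m$, the $w_t$ add up to at most $p^m$. By definition,
\begin{equation}\label{sums}
\Phi(np^k)=n^2\sum_tw_t\xi_te^{-n\xi_t},\qquad
(1-p)\Psi(np^k)=n\sum_tw_t\bigl(e^{-n\xi_t}-e^{-n\xi_t/p}\bigr).
\end{equation}
We compare these sums term by term with \eqref{right} and \eqref{left}, matching $t$ with the word $v=a^mt$. The terms with $m\le M$ contribute $O(\theta^n)$ on both sides, by \eqref{geom} and Lemma \ref{negligible}. So let $M<m<k$, and put $\varepsilon_m=kp^me^{-cnp^m}$.

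Suppose first that $t$ has no factor $a^{m-1}$. Since $t$ does not end with $a$, both $v$ and $a^{m-1}t$ are Lyndon words. They lie in $\cL^\circ$, and $v''=a^{m-1}t$. We have $\wt(v)=w_t$, $\xi(v)=\xi_t$ and $\xi(v'')=\xi_t/p$. By \eqref{escape},
\[
(n-k)\log\rho_v=n\xi_t+O\bigl(kp^m(1+np^m)\bigr).
\]
Both $(n-k)\log\rho_v$ and $n\xi_t$ are at least $cnp^m$. Hence $\rho_v^{k-n}=e^{-n\xi_t}+O(\varepsilon_m)$, and similarly for $v''$. Lemma \ref{dominant} now gives
\begin{align*}
f_{n-k}(v)&=(1-p)\xi_te^{-n\xi_t}+O(p^m\varepsilon_m+r^{-n/2}),\\
(n-k)\bigl(G_{n-k}(v)-G_{n-k}(v'')\bigr)&=e^{-n\xi_t}-e^{-n\xi_t/p}+O(\varepsilon_m+r^{-n/2}).
\end{align*}

For the words $t$ that contain $a^{m-1}$, the $w_t$ add up to at most $kp^{2m-1}$. The two main terms above are then $O(p^me^{-cnp^m})$ and $O(e^{-cnp^m})$ respectively. When $a^mt$ is a Lyndon word, the left sides satisfy the same bounds up to $O(r^{-n/2})$, by Lemma \ref{dominant} and the inequalities $0\le G_{n-k}(v'')\le G_{n-k}(v)$. So these words contribute errors of the same order as the others.

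By \eqref{geom}, $\sum_mp^{2m}\varepsilon_m=O(k/n^3)$ and $\sum_mp^m\varepsilon_m=O(k/n^2)$. We obtain
\begin{align*}
W(n-k,k)&=(1-p)\Phi(np^k)/n^2+O(k/n^3),\\
(n-k)W(k,n-k)&=(1-p)\Psi(np^k)/n+O(k/n^2).
\end{align*}
The lemma follows, because $\Psi$ is bounded.
\end{proof}

\section{Local distribution of the standard right factor}\label{local}

Put $N=\log_{1/p}n$ and $K=\lceil C\log n\rceil$. We take $C$ so large that $(np^K)^\delta\le1/n$ and, by Theorem \ref{flatness} and \eqref{PW},
\begin{equation}\label{bulk}
\P_n(R_n=k)=c_n+O(n^{-4})\qquad(K\le k\le n-K).
\end{equation}
Lemma \ref{profiles} gives
\begin{equation}\label{deficit}
\sum_{k<K}\Phi(np^k)=K-N+O(1),\qquad\sum_{k<K}|1-\Phi(np^k)|=N+O(1),
\end{equation}
where $k$ starts at $1$ or at $2$. The same holds for $\Psi$.

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge3$, every $v\in\cL_{n-1}$ gives a standard factorization $(a,v)$. By Lemma \ref{negligible}, $W(1,n-1)=p\Lambda_{n-1}+O(\theta^n)$. This gives the value of $\P_n(R_n=n-1)$.

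We have $\Phi(np^i)=1+O(1/n)$ and $\Psi(np^i)=1+O(1/n)$ for $i\ge K$. So (i) follows from Lemma \ref{edge} and \eqref{PW} when $\min(k,n-k)\le K$. For the other values of $k$, it follows from the case $k=K$ and \eqref{bulk}.

The difference $\P_n(R_n=k)-c_n$ is $O(1/n)$ by (i), and it is $O(n\theta^{\min(k,n-k)})$ by Theorem \ref{flatness}. The geometric mean of these two bounds gives the first part of (ii).

Finally, sum the probabilities over $1\le k\le n-2$. Using \eqref{bulk} in the middle, and (i) with \eqref{deficit} at the two ends, we get
\[
1-p=(n-2K+1)\,c_n+\frac{2(1-p)(K-N)}{n}+O\Bigl(\frac1n\Bigr).
\]
Solving for $c_n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider the sum of the absolute differences between the two laws. The point $n-1$ contributes $O(1/n)$. By (i) and \eqref{deficit}, each end contributes $(1-p)N/n+O(1/n)$. By \eqref{bulk} and the value of $c_n$, the middle contributes $2(1-p)N/n+O(1/n)$. The total variation distance is half of this sum.

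For the mean, write $\E(R_n)-n/2=\sum_k(k-n/2)\P_n(R_n=k)$. The term $k=n-1$ is $p(n-1)/2+O(1/n)$. By \eqref{bulk} and symmetry, the middle terms add up to $O(n^{-2})$. By (i), and since $\Psi(np)$ is exponentially small, the two ends give
\[
\frac{1-p}{n}\sum_{1\le k<K}\Bigl(k-\frac n2\Bigr)(\Phi-\Psi)(np^k)+O\Bigl(\frac{\log^2n}{n}\Bigr).
\]
By Lemma \ref{profiles}, the series $\Delta(\tau)=\sum_{k\in\Z}(\Psi-\Phi)(p^{k-\tau})$ converges absolutely and locally uniformly. It defines a continuous function of period $1$, and
\begin{equation}\label{mean}
\E(R_n)=\frac{1+p}{2}\,n-\frac p2+\frac{1-p}{2}\,\Delta(N)+O\Bigl(\frac{\log^2n}{n}\Bigr).
\end{equation}

We compute its Fourier coefficients by the usual Mellin method \cite{FGD}. Put $L=\log(1/p)$ and $\chi_l=2i\pi l/L$. The function
\[
D(\sigma)=\int_0^\infty(\Psi-\Phi)(x)\,x^{\sigma-1}dx
\]
is analytic for $\operatorname{Re}\sigma>-\delta$, and $\int_0^1\Delta(\tau)e^{2i\pi l\tau}d\tau=D(\chi_l)/L$. Let $Z(s)=\int\xi^{-s}\nu(d\xi)$. For $\operatorname{Re}\sigma>0$, Fubini's theorem gives
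\[
D(\sigma)=\Gamma(1+\sigma)Z(1+\sigma)\Bigl(\frac{1-p^{1+\sigma}}{1-p}-1-\sigma\Bigr).
\]
By Lemma \ref{profiles}, $\sigma Z(1+\sigma)\to1$ as $\sigma\downarrow0$, so $D(0)=pL/(1-p)-1$. The mean of $\Delta$ is therefore $p/(1-p)-1/L$. Substituting in \eqref{mean} gives the stated formula.

For $q$ equiprobable letters, $q^{|t|}y(t)$ is the integer whose digits in base $q$ are read from $t$. Hence
\begin{equation}\label{nuq}
\nu=\sum_{i\ge1,\ q\nmid i}\delta_{(1-1/q)i},\qquad Z(s)=(1-1/q)^{-s}(1-q^{-s})\zeta(s).
\end{equation}
For $l\ne0$ we get $D(\chi_l)=-\chi_l\,\Gamma(1+\chi_l)\,\zeta(1+\chi_l)\,(1-1/q)^{-\chi_l}$. This is not zero, because $\zeta$ has no zero on the line $\operatorname{Re}s=1$. So $\Omega$ is not constant.
\end{proof}

\noindent\textbf{Remark.} For $q$ equiprobable letters, put $s=(1-1/q)x$. Summing geometric series with \eqref{nuq} gives
\begin{align*}
\Phi(x)&=\frac{q\,s^2}{4(q-1)}\Bigl(\frac1{\sinh^2(s/2)}-\frac q{\sinh^2(qs/2)}\Bigr),\\
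\Psi(x)&=\frac{q^2s}{(q-1)^2}\Bigl(\frac1{e^s-1}-\frac2{e^{qs}-1}+\frac1{e^{q^2s}-1}\Bigr).
\end{align*}
For $q=2$ these are the functions displayed in Section \ref{intro}.

\section{Very short factors}\label{short}

When $np^k$ is large, one short factor dominates all the others. It is $e_k=a^{k-1}a_2$, the smallest word of $\cL_k\setminus\{a\}$. We have $\cC_{e_k}=\{a^{i-1}b:1\le i\le k,\ b\neq a\}$, so that
\[
Q_{e_k}(z)=1-(1-p)\sum_{i=1}^kp^{i-1}z^i .
\]
This is the polynomial of the theory of success runs \cite[Section XIII.7]{Feller}. Let $\rho_k>1$ be its positive zero, and put $h_k=(\rho_k-1)/(\rho_k|Q_{e_k}'(\rho_k)|)$.

\begin{theorem}[Very short factors]\label{tails}
Uniformly for $1\le k\le\log_{1/p}n$,
\[
\P_n(R_n=k)=n\,p_2\,p^{k-1}h_k\,\rho_k^{k-n}\bigl(1+O(e^{-cnp^k})\bigr),
\]
and, if $k\ge2$,
\[
\P_n(R_n=n-k)=\frac n{n-k}\,p_2\,p^{k-1}\rho_k^{k-n}\bigl(1+O(e^{-cnp^k})\bigr).
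\]
\end{theorem}

\begin{proof}
In view of \eqref{PW}, we estimate $W(n-k,k)$ by \eqref{right} and $W(k,n-k)$ by \eqref{left}. Note that $\wt(e_k)=p_2p^{k-1}$, $y(e_k)=p^k$, and $e_k''=e_{k-1}$ for $k\ge2$.

\emph{Large $k$.} Fix $\theta$ such that the remainders coming from Lemmas \ref{dominant} and \ref{negligible} are $O(\theta^n)$. Choose $M_1>M+2$ with $\theta\rho_{M_1}<1$, and let $k\ge M_1$. By Lemma \ref{dominant}, the word $e_k$ produces the announced main terms. Their orders are $p^{2k}\rho_k^{k-n}$ in \eqref{right} and $p^k\rho_k^{k-n}/n$ in \eqref{left}. Since $p^k\ge1/n$ and $\rho_k\le\rho_{M_1}$, the remainders are exponentially smaller.

Every other $v\in\cL_k$ satisfies $y(v)\ge y(e_k)+\wt(e_k)=(1+p_2/p)y(e_k)$, and so does $v=e_{k-1}$. If such a $v$ lies in $\cL^\circ$, then \eqref{gap} gives
\[
\rho_v^{k-n}\le\rho_k^{k-n}e^{-cnp^{m(v)}}.
\]
The words with $m(v)=m$ have total weight at most $p^m$, and $h(v)=O(p^m)$ for them. So the relative contribution of all the other terms is at most a constant times
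\[
\sum_{m<k}p^{2(m-k)}e^{-cnp^m}\le\sum_{m<k}(np^m)^2e^{-cnp^m}.
\]
This is $O(e^{-cnp^k/2})$ by \eqref{geom}.

\emph{Fixed $k<M_1$.} Write $\cC=\cC_{e_k}$ and $\rho=\rho_k$. The code $\cC$ contains a word of length $1$, so $\rho$ is the only zero of $Q_{e_k}$ in $|z|\le\rho$, and it is simple. Therefore $s_j(e_k)=O(\rho^{-j})$ and $f_j(e_k)=h_k\rho^{-j}(1+O(\theta^j))$. Also, the $j$th coefficient of $-zQ_{e_k}'/Q_{e_k}$ is $\rho^{-j}(1+O(\theta^j))$.

Let $v\in\cL_k$ with $v>e_k$, or let $v=e_{k-1}$. The words of $\cS_v$ lie in $\cC^*$ and have no factor $e_k$, so $\cS_v\subset(\cC\setminus\{e_k\})^*$. The generating polynomial of $\cC\setminus\{e_k\}$ is less than $1$ at $\rho$. Hence $s_j(v)=O(\theta^j\rho^{-j})$, uniformly in $v$. Since $f_j(v)\le s_{j-1}(v)$ and $G_j(v)\le s_j(v)$, all these $v$ are negligible. This proves the first formula.

For the second, it remains to bound the double sum in \eqref{logder} for $v=e_k$ and length $j=n-k$. As $k\ge2$, the sum $\sum_{x\in\cC}\wt(x)\rho^{|x|}=1$ has at least two positive terms. So there is $\gamma<1$ such that $\wt(x)\le(\gamma/\rho)^{|x|}$ for all $x\in\cC$, and hence for all $x\in\cC^*$. The double sum is thus at most
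\[
\sum_{e\le j/2}e\,(\gamma/\rho)^{j-e}s_e(e_k)=O(j^2\gamma^{j/2}\rho^{-j}).
\]
Therefore $jG_j(e_k)=\rho^{-j}(1+O(\theta^j))$, as required.
\end{proof}

\section{Generalization to Markov sources}\label{markov}

Now let $\cA$ be finite, with at least two letters, and let $P$ be an irreducible aperiodic stochastic matrix on $\cA$. We use the cyclic weight
\[
\wt(w)=P(w_1,w_2)\cdots P(w_{n-1},w_n)P(w_n,w_1),
\]
and we again take $\P_n$ proportional to $\wt$ on $\cL_n$. When all the rows of $P$ are equal, this is the previous model.

The \emph{greedy path} starts at $a$ and always moves to the smallest letter that has positive transition probability. If it comes back to $a$, let $d$ be the length of its first loop and $p$ the probability of that loop. Otherwise put $d=1$ and $p=0$. Our assumptions on $P$ imply $p<1$.

\begin{theorem}\label{markovthm}
We have $\P_n(R_n=n-d)=p+O(1/n)$. Uniformly for $1\le k\le n-1$ with $k\ne n-d$, we have $\P_n(R_n=k)=O(1/n)$ and
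\[
\P_n(R_n=k)=c_n+O\bigl(\theta^{\min(k,n-k)}\bigr),\qquad\text{where }c_n=\frac{1-p}{n}+O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
The total variation distance between the law of $R_n$ and $p\,\delta_{n-d}+(1-p)\,\mathcal U_{n-1}$ is of exact order $(\log n)/n$. In particular $R_n/n$ converges in distribution to $p\,\delta_1(dx)+(1-p)\mathbf 1_{[0,1)}(x)dx$.
\end{theorem}

In this generality we do not compute the edge profiles or the constant in the rate.

\begin{proof}
1. \emph{Reduction to independent blocks.} Some power of $P$ has all its entries in $(0,1)$. Since $\wt(w^i)=\wt(w)^i$, it follows that $\wt(w)\le\beta^{|w|}$ for some $\beta<1$. We have $\operatorname{tr}P^n=1+O(\theta^n)$ and $e\Lambda_e\le\operatorname{tr}P^e\le|\cA|$. So \eqref{nonprim} holds up to a constant factor, and $n\Lambda_n=1+O(\theta^n)$.

Let $\cB$ be the set of \emph{blocks}, that is, of words $at$ of positive weight in which $t$ contains no $a$. The weight is multiplicative on $\cB^*$. The series
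\[
F(z)=\sum_{x\in\cB}\wt(x)z^{|x|}=\sum_iF_iz^i
\]
is the generating function of the return time to $a$. It converges beyond the unit disc. By aperiodicity, the only zero of $1-F$ in the closed unit disc is the simple zero $1$.

Order $\cB$ lexicographically. The order that this induces on $\cB^*$ is the same as the order induced by $\cA$. Moreover, a suffix beginning with $a$ is smaller than one that does not. Hence the Lyndon words of positive weight with at least two letters $a$ are exactly the Lyndon words over $\cB$ with at least two blocks, and their standard factorizations agree. The other Lyndon words of length $n$ have total weight $O(\theta^n)$, and we discard them.

From now on, $\cL$, $\cS_v$, $\cC_v$ and $W$ are defined over the alphabet $\cB$, while lengths are still counted in letters of $\cA$. The word $X$ is now a sequence of independent blocks; read over $\cA$, it is the chain started at $a$. Facts (L1) and (L2) hold over any totally ordered alphabet. The proof of Lemma \ref{formulas} therefore gives $Q_v(1)=y(v)$, \eqref{product} and \eqref{right}, with
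\[
f_j(v)=\sum_{i=1}^jF_is_{j-i}(v)-s_j(v),\qquad\sum_{j\ge1}f_j(v)z^j=1-\frac{1-F(z)}{Q_v(z)}.
\]
Again $f_j$ is the difference of two monotone functions of $v$ with values in $[0,1]$.

\smallskip
2. \emph{The dominant root.} A word of $\cC_v$ is a prefix of $v$ followed by one block. So the $i$th coefficient of $Q_v$ is $O(\gamma^i)$ for some $\gamma<1$, uniformly in $v$. We claim that, as $y(v)\to0$ with $y(v)>0$, we have coefficientwise
\begin{equation}\label{limitQ}
Q_v(z)\longrightarrow\frac{1-F(z)}{1-pz^d}.
\end{equation}

If $p>0$, the greedy loop $x_0$ is the smallest block, and $v$ begins with $x_0^m$ where $m\to\infty$. The words of $\cC_v$ of length at most $m$ are then those of the form $x_0^ix$ with $x\in\cB\setminus\{x_0\}$, and \eqref{limitQ} follows.

If $p=0$, every block leaves the greedy path at some point. Following the greedy path one step further and then returning to $a$ gives a smaller block. So $\cB$ has no smallest element, and the first block of $v$ is eventually smaller than any given block. For fixed $i$, the words of $\cC_v$ of length at most $i$ are then exactly the blocks of length at most $i$. This gives \eqref{limitQ} again.

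Choose $r>1$ close enough to $1$ that $\gamma r<1$, $\beta r^2<1$ and $pr^d<1$, that $F$ converges beyond $r$, and that $1$ is the only zero of $1-F$ in $|z|\le r$. Then \eqref{limitQ} holds uniformly on a neighbourhood of this disc.

For small $\eta>0$, put $\cL^\circ=\{v\in\cL:0<y(v)<\eta\}$. This interval is nonempty: it contains words $x_0^mx$ if $p>0$, and small blocks if $p=0$. As in Lemma \ref{dominant}, Rouch\'e's theorem gives a unique simple zero $\rho_v\in(1,r)$ of $Q_v$ in the disc, nondecreasing in $v$. Cauchy's formula gives \eqref{coeff}, with $h(v)=(F(\rho_v)-1)/(\rho_v|Q_v'(\rho_v)|)$. Since $Q_v(1)=y(v)$, and $Q_v'$ is close to a negative constant on $[1,\rho_v]$, we have
\begin{equation}\label{rough}
\log\rho_v\ge c\,y(v),\qquad h(v)=O(y(v)).
\end{equation}

Fix $v_*\in\cL^\circ$. If $y(v)\ge\eta$, then $v>v_*$, so $G_k(v)\le s_k(v_*)=O(\theta^k)$. A Lyndon word with such a right factor $v$ lies in $\cB\cS_{v_*}$, so those of length $n$ have total weight $O(\theta^n)$. The only Lyndon word with $y(v)=0$ is $x_0$, when it exists, and it is never a right factor.

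Section \ref{flat} uses only the last two statements, together with \eqref{right}, \eqref{coeff}, the bound $\wt(v)\le\beta^{|v|}$, the monotonicity of $\rho_v$ and the form of $f_j$. Hence Theorem \ref{flatness} remains true.

\smallskip
3. \emph{Bounds at the edges.} Let $\kappa$ be the smallest positive entry of $P$. If $y(v)>0$, then $v$ is not a prefix of the greedy path. Indeed, the greedy path would otherwise move to $a$ just after $v$, and $v$ would be a power of $x_0$. The chain is smaller than $v$ as soon as it follows the greedy path up to and including the first letter where $v$ leaves it. Thus
\begin{equation}\label{lower}
y(v)\ge\kappa\wt(v)\ge\kappa^{|v|+1}.
\end{equation}
The intervals $[y(v),y(v)+\wt(v))$, $v\in\cL_k$, are disjoint. So the words $v\in\cL_k$ with $0<y(v)\le y$ have weight at most $(1+1/\kappa)y$. Splitting dyadically according to $ny(v)$, we get, uniformly in $k$,
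\begin{equation}\label{dyadic}
\sum_{v\in\cL_k,\ y(v)>0}\wt(v)\,y(v)^\alpha e^{-cny(v)}=O(n^{-1-\alpha})\qquad(\alpha=0,1).
\end{equation}

For $k\le n/2$, we combine \eqref{right}, \eqref{coeff}, \eqref{rough} and \eqref{dyadic} with $\alpha=1$. This gives $W(n-k,k)=O(n^{-2})$.

For $j<n/2$, the right factor exceeds the left factor $u$. So the words with $|u|=j$ and $y(u)>0$ have weight at most $\sum_u\wt(u)G_{n-j}(u)$. This is $O(n^{-2})$ by \eqref{coeff}, \eqref{rough} and \eqref{dyadic} with $\alpha=0$. There remains the left factor $u=x_0$, when $p>0$. By (L2), it contributes $p\wt(\cL_{n-d})=p/n+O(n^{-2})$ to $W(d,n-d)$.

Hence $\P_n(R_n=n-d)=p+O(1/n)$, and all the other probabilities are $O(1/n)$.

\smallskip
4. \emph{Conclusion.} Put $c_n=\P_n(R_n=\lfloor n/2\rfloor)$. The flatness estimate and \eqref{bulk} follow as in Section \ref{local}. Summing all the probabilities gives
\[
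1-p=(n-2K+1)\,c_n+O(K/n),\qquad K=O(\log n).
\]
This yields the value of $c_n$ and the upper bound on the total variation distance.

For the lower bound, let $k\le c\log n$ with $c$ small. By \eqref{lower}, every possible right factor $v$ of length $k$ has $y(v)\ge n^{-1/2}$. Then \eqref{right}, \eqref{coeff} and \eqref{rough} give $\P_n(R_n=k)=O(n^{-2})$. The comparison law gives mass $(1-p)/(n-1)$ to each of these $k$, so the distance is at least a positive multiple of $(\log n)/n$.
\end{proof}

\end{document}
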